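\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\RR{\mathbb{R}}
\def\CC{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Edges of convex hulls in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the edges of the closed convex hull of a closed set in a Riemannian manifold are geodesics that can end only on the set. For small sets, and for compact sets in Hadamard manifolds, every point of rank at most one therefore lies on a minimizing geodesic between two points of the set. This answers a question of Lytchak and Petrunin; an example shows that a global assumption is needed. In dimension three, the boundary of a hull with interior is moreover $C^{1,1}$ away from such geodesics.
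\end{abstract}

\section{Introduction}

The \emph{convex hull} $\conv Q$ of a set $Q$ in a Riemannian manifold is the smallest set that contains $Q$ and contains all minimizing geodesics between its own points. Denote its closure by $\CC$. The \emph{rank} of a point of $\CC$ is the dimension of the largest linear subspace in the tangent cone of $\CC$ at that point. Alexander~Lytchak and Anton~Petrunin~\cite[Question~B.2]{LP} asked whether all points of $\CC$ of rank at most one lie on minimizing geodesics between points of $Q$. The answer is affirmative locally and negative in general, and the following theorem describes what happens in every case. Throughout, $M$ is a smooth, connected, complete Riemannian manifold of dimension $n\geq2$.

\begin{theorem}
\label{thm:main}
Let $Q\subset M$ be closed and let $\CC$ be the closure of $\conv Q$. Then every point of $\CC\setminus Q$ of rank at most one lies on a ruling of $\CC$. If, in addition,
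\begin{equation}
\label{eq:small}
\text{$\CC$ is compact and every geodesic segment in $\CC$ is minimizing,}
\end{equation}
then every point of $\CC$ of rank at most one lies on a minimizing geodesic with both endpoints in $Q$.
\end{theorem}

By a \emph{ruling} we mean a unit-speed geodesic $\gamma:(\alpha,\beta)\to\partial\CC\setminus Q$, with $-\infty\leq\alpha<\beta\leq\infty$, that converges to a point of $Q$ at each finite end. Condition~\eqref{eq:small} holds if $Q$ lies in a sufficiently small ball of an arbitrary manifold, and also if $Q$ is any compact subset of a Hadamard manifold. Without it, the second assertion can fail even for a finite set in nonpositive curvature; see Proposition~\ref{prop:example}.

Let $Q_1$ be the union of all minimizing geodesics, including the constant ones, with endpoints in $Q$. Under~\eqref{eq:small}, every ruling is contained in $Q_1$.

\begin{corollary}
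\label{cor:generic}
Let the metric of $M$ be $C^2$-generic in the sense of~\cite{LP}. For every closed set $Q$ satisfying~\eqref{eq:small},
\[
\conv Q=Q_1\cup\Int\CC,
\]
and all points of $\partial\CC\setminus Q_1$ are extreme. In particular, the convex hull of a small finite set is the union of an open set and finitely many geodesic segments.
\end{corollary}

\begin{proof}
A point of a set is extreme if it is not an inner point of a geodesic in that set. The Main Proposition of~\cite{LP} states that, for a generic metric, a nonextreme point of a closed convex set has rank $1$ or $n$. Apply it to the intersections of $\CC$ with small closed balls. We find that the nonextreme points of $\CC$ on $\partial\CC$ have rank one, so they lie in $Q_1$ by Theorem~\ref{thm:main}. No point of $\conv Q\setminus Q$ is extreme, hence $\conv Q\subset Q_1\cup\Int\CC$. The reverse inclusion holds because a convex set contains the interior of its closure~\cite[Lemma~1.5 and Theorem~1.6]{CG}.
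\end{proof}

The proof of Theorem~\ref{thm:main} is quantitative, and it bounds the curvature of $\partial\CC$ away from the rulings. No regularity of $Q$ is required.

\begin{theorem}
\label{thm:regular}
Let $n\geq3$, let $Q\subset M$ be closed, and suppose that $\CC$ has nonempty interior. Let $p\in\partial\CC\setminus Q$ lie on no ruling; under~\eqref{eq:small}, one may take any $p\in\partial\CC\setminus Q_1$.
\begin{enumerate}
\item If $n=3$, then $\partial\CC$ is a $C^{1,1}$ surface near $p$.
\item For every $n\geq3$, the second smallest principal curvature of $\partial\CC$ is uniformly bounded over the points near $p$ at which $\partial\CC$ is twice differentiable.
\end{enumerate}
\end{theorem}

The rulings must be excluded in every three-dimensional manifold. Indeed, Qiu~\cite[Theorem~1 and Corollary~1]{Qiu} constructs in each such manifold a compact convex body whose boundary contains a geodesic segment with pointed transverse tangent cones. If $Q$ consists of the endpoints of this segment and a small closed ball inside the body, then $\CC$ has rank one along the segment.

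In $\RR^n$, Theorem~\ref{thm:main} is an immediate consequence of Carath\'eodory's theorem. That argument is unavailable in variable curvature, where $\conv Q$ need not be closed and extreme points may be dense in $\partial\CC$~\cite{LP}. The closest earlier work is Borb\'ely's study~\cite{Borbely} of the smoothness of convex hulls in negative curvature; Lytchak and Petrunin proposed adapting one of his arguments. Hulls of regular hypersurfaces in Hadamard manifolds are treated in~\cite{GS}. Euclidean $C^{1,1}$ estimates for convex envelopes of regular data go back to~\cite{TU,CNS}.

The first part of Theorem~\ref{thm:regular} fails for a simplex in $\RR^4$, because of its two-dimensional faces. We do not know whether such ridges survive in generic metrics.

\medskip
\textbf{Open Problem.} Let $Q$ be a small finite subset of a generic Riemannian manifold of dimension $n\geq4$. Is $\partial\CC\setminus Q_1$ a $C^1$ hypersurface?
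\medskip

We write the Jacobi equation as $\ddot J+R(J,\dot\gamma)\dot\gamma=0$, the local inverse of $\exp_x$ as $\log_x$, and the geodesic flow on the unit tangent bundle $SM$ as $\phi_t$. The tangent cone $K_x$ of $\CC$ at $x$ is the closure of the set of initial velocities of geodesics that start at $x$ and run in $\CC$. It is a convex cone, and it equals $T_xM$ only if $x\in\Int\CC$; see~\cite{CG} and~\cite[Section~2]{LP}. A vector $\nu\in T_xM$ is an \emph{outer normal} if $\langle\nu,v\rangle\leq0$ for all $v\in K_x$. If two points of $\CC$ are joined by a unique minimizing geodesic, then this geodesic lies in $\CC$, since it is a limit of geodesics in $\conv Q$.

\section{Jacobi concavity of the support defect}

We first measure how far a unit vector is from being an outer normal. For $x\in\CC$, consider the closed star-shaped set
\[
D_x=\{v\in T_xM:\exp_x(tv)\in\CC\text{ for }0\leq t\leq1\}\subset K_x.
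\]
For $\lambda\geq1$ and a unit vector $\nu\in T_xM$, define the \emph{support defect}
\begin{equation}
\label{eq:defect}
h_\lambda(x,\nu)=\max_{v\in D_x}\bigl(\langle\nu,v\rangle-\lambda|v|^2\bigr)\geq0.
\end{equation}
It vanishes if $\nu$ is an outer normal. Replacing $v$ by $v/\lambda$ shows that
\begin{equation}
\label{eq:comparable}
h_\lambda\leq h_1\leq\lambda h_\lambda.
\end{equation}
If $v$ is a maximizer in~\eqref{eq:defect}, then comparison with $tv$ for $t<1$ gives $\langle\nu,v\rangle\geq2\lambda|v|^2$. Consequently,
\begin{equation}
\label{eq:maximizer}
|v|\leq\frac1{2\lambda},\qquad
\lambda|v|^2\leq h_\lambda(x,\nu),\qquad
0\leq\langle\nu,v\rangle\leq2h_\lambda(x,\nu).
\end{equation}

Let $\gamma$ be a unit-speed geodesic with $\gamma(0)=x$ and $\dot\gamma(0)=e$. All tangent spaces along $\gamma$ will be identified with $T_xM$ by parallel transport. Put
\begin{equation}
\label{eq:transport}
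A=R(\,\cdot\,,e)e,\qquad S_s=\operatorname{Id}+\tfrac12s^2A,\qquad
\nu(s)=\frac{S_s\nu}{|S_s\nu|}\in T_{\gamma(s)}M.
\end{equation}
The operator $S_s$ is symmetric and fixes $e$. The next lemma says that the defect is concave along $s\mapsto(\gamma(s),\nu(s))$ at $s=0$, up to an error proportional to the defect itself.

\begin{lemma}
\label{lem:concave}
For every compact set $\Omega\subset M$ there are $\lambda,\Lambda\geq1$ such that $h=h_\lambda$ is continuous over $\CC\cap\Omega$ and has the following property. Let $\gamma$ be a unit-speed geodesic in $\CC\cap\Omega$ defined near $0$, and let $\nu$ be a unit vector at $x=\gamma(0)$. Set
\[
h_0=h(x,\nu),\qquad h_\pm=h\bigl(\gamma(\pm\ell),\nu(\pm\ell)\bigr).
\]
Then, as $\ell\downarrow0$,
\begin{align}
\tfrac12(h_++h_-)&\leq(1+\Lambda\ell^2)h_0+o(\ell^2),\label{eq:second}\\
\bigl|\tfrac12(h_+-h_-)+\ell\langle\nu,e\rangle\bigr|&\leq\Lambda\ell\sqrt{h_0}+o(\ell).\label{eq:first}
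\end{align}
\end{lemma}

\begin{proof}
Choose $0<r<1$ so that the injectivity radius exceeds $10r$ on the $10r$-neighborhood of $\Omega$. Until $\lambda$ is chosen, all constants depend only on the metric and on $\Omega$.

\emph{Two expansions.} Let $x\in\Omega$, $\dist(x,x')\leq r$, and $v\in T_xM$ with $|v|\leq r$. Identifying $T_{x'}M$ with $T_xM$ along the short geodesic, we have
\begin{equation}
\label{eq:log}
\log_{x'}(\exp_xv)=v-\log_xx'+O\bigl(\dist(x,x')\,|v|\bigr),
\end{equation}
because the remainder is smooth and vanishes both when $x'=x$ and when $v=0$.

For $|\ell|,|u|,|z|\leq r$, let $W(\ell,u,z)\in T_xM$ be the image under $\log_x$ of the midpoint of
\[
\exp_{\gamma(\ell)}(u+z)\qquad\text{and}\qquad\exp_{\gamma(-\ell)}(u-z).
\]
The map $W$ is smooth, also in the parameters $(x,e)$, and
\[
W(-\ell,u,-z)=W(\ell,u,z),\qquad W(0,u,0)=u,\qquad W(\ell,0,0)=0.
\]
Its derivative at $(\ell,0,0)$ in the direction $(0,u,z)$ is $J(0)$, where $J$ is the Jacobi field with $J(\pm\ell)=u\pm z$. The Jacobi equation gives
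\[
\partial_uW(\ell,0,0)=S_\ell+O(\ell^3),\qquad \partial_zW(\ell,0,0)=O(\ell^2).
\]
Since $W(\ell,u,0)$ is even in $\ell$ and $\partial_zW(\ell,u,0)$ is odd in $\ell$, Taylor's formula yields, for $\ell>0$,
\[
W(\ell,u,0)=S_\ell u+O(\ell^2|u|^2+\ell^3),\qquad
\partial_zW(\ell,u,0)=O(\ell^2+\ell|u|).
\]
Expanding in $z$, we obtain a constant $c$ such that
\begin{equation}
\label{eq:midpoint}
|W(\ell,u,z)-S_\ell u|\leq cE,\qquad E=\ell^2|u|^2+|z|^2+\ell^3.
\end{equation}

Fix $\lambda\geq\max\{4c,1/r\}$. For $x\in\CC\cap\Omega$ and $y\in\CC$ with $\dist(x,y)<10r$, we have $\log_xy\in D_x$. Hence $h(x,\nu)$ is the maximum over $y\in\CC$ of the positive part of $\langle\nu,\log_xy\rangle-\lambda\dist(x,y)^2$, extended by zero where $\dist(x,y)\geq1/\lambda$. This expression is continuous in $(x,\nu,y)$, so $h$ is continuous. In particular, $h_\pm\to h_0$.

\emph{The second difference.} Let $v_\pm=u\pm z$ be maximizers for $h_\pm$, and put $\bar h=(h_++h_-)/2$. Under our identification, $\nu(-\ell)=\nu(\ell)$. By~\eqref{eq:maximizer}, we have $|u|,|z|\leq1/(2\lambda)$ and
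\begin{equation}
\label{eq:mean}
\bar h=\langle\nu(\ell),u\rangle-\lambda|u|^2-\lambda|z|^2,\qquad
\lambda|u|^2\leq\bar h,\qquad 0\leq\langle\nu(\ell),u\rangle\leq2\bar h.
\end{equation}
The two points $\exp_{\gamma(\pm\ell)}v_\pm$ lie in $\CC$, and so does their midpoint. Thus $W=W(\ell,u,z)$ belongs to $D_x$. For small $\ell$ we have $\lambda(2|S_\ell u|+cE)\leq3$, so~\eqref{eq:midpoint} gives $\lambda|W|^2\leq\lambda|S_\ell u|^2+3cE$. Therefore
\[
h_0\geq\langle\nu,W\rangle-\lambda|W|^2
\geq|S_\ell\nu|\,\langle\nu(\ell),u\rangle-\lambda|S_\ell u|^2-4cE.
\]
Now $S_\ell=\operatorname{Id}+O(\ell^2)$. By~\eqref{eq:mean}, there is a constant $c'$, depending only on the metric and on $\Omega$, with
\[
h_0\geq\bar h+(\lambda-4c)|z|^2-c'\ell^2\bar h-4c\ell^3.
\]
Since $\lambda\geq4c$ and $\bar h\to h_0$, this proves~\eqref{eq:second}.

\emph{The first difference.} The vector $v'=\log_{\gamma(-\ell)}(\exp_{\gamma(\ell)}v_+)$ belongs to $D_{\gamma(-\ell)}$. By~\eqref{eq:log}, it equals $v_++2\ell e+O(\ell|v_+|)$. Using it as a competitor for $h_-$, and then exchanging the two signs, we get
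\[
\begin{aligned}
h_-&\geq h_++2\ell\langle\nu,e\rangle-c''(\ell|v_+|+\ell^2),\\
h_+&\geq h_--2\ell\langle\nu,e\rangle-c''(\ell|v_-|+\ell^2),
\end{aligned}
\]
where $c''$ may also depend on $\lambda$. As $|v_\pm|\leq\sqrt{h_\pm}=\sqrt{h_0}+o(1)$, this proves~\eqref{eq:first}.
\end{proof}

Inequality~\eqref{eq:second} is a dual and quantitative form of the invariance of tangent cones under the Jacobi operator in~\cite[Key Lemma~2.1]{LP}, whose proof also uses the operator $S_\ell$. The same curvature correction appears in the damped parallel transport of stochastic differential geometry~\cite{DG}.

\section{A convex hull with a closed edge}

The following example shows that a ruling of rank one may never reach $Q$.

\begin{prop}
\label{prop:example}
For every $n\geq2$ there are a complete $n$-manifold of nonpositive curvature and a finite subset $Q$ with the following properties. The hull $\CC$ is compact and contains a closed geodesic consisting of points of rank one. No geodesic segment with endpoints in $Q$ meets this closed geodesic.
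\end{prop}

\begin{proof}
Let $Y=\RR\times S^1$ carry the hyperbolic metric $d\rho^2+\cosh^2\!\rho\,d\varphi^2$, and let $M=Y\times\RR^{n-2}$. Choose a finite subset $Q_0$ of the circle $\{\rho=1\}$, so dense that the minimizing geodesics between consecutive points form a noncontractible loop. Let $\Delta\subset\RR^{n-2}$ be a simplex with a vertex at $0$, and let $Q$ be the product of $Q_0$ with the vertex set of $\Delta$.

Along every unit-speed geodesic of $Y$, the function $f=\sinh\rho$ satisfies $\ddot f=f$. Hence each of the sets $\{0\leq\rho\leq1\}$ and $\{\rho>0\}$ contains all geodesic segments whose endpoints it contains. It follows that
\begin{equation}
\label{eq:band}
\CC\subset\{0\leq\rho\leq1\}\times\Delta,
\end{equation}
and that no geodesic segment with endpoints in $Q$ meets $\{\rho=0\}$.

The set $\CC\cap(Y\times\{0\})$ is compact and contains a noncontractible loop of finite length. Take a shortest such loop. It is a closed geodesic, because short geodesics with endpoints in this set remain in it. The only periodic solution of $\ddot f=f$ is zero, so the loop is $\{\rho=0\}\times\{0\}$. At each of its points, the tangent cone of $\CC$ contains the tangent line of the loop. By~\eqref{eq:band}, it contains no other line through the origin.
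\end{proof}

\section{Local propagation}

A \emph{frame} at $x\in\CC$ is a tuple $(\xi,\nu_1,\ldots,\nu_{n-1})$ of unit vectors in $T_xM$ such that $\nu_1,\ldots,\nu_{n-1}$ is a basis of $\xi^\perp$. The basis need not be orthogonal. We measure its degeneracy by the smallest singular value
\[
\theta=\min\Bigl\{\Bigl|\sum_ic_i\nu_i\Bigr|:\sum_ic_i^2=1\Bigr\}\in(0,1].
\]
A square matrix and its transpose have the same singular values. Hence every $e\in T_xM$ satisfies
\begin{equation}
\label{eq:angle}
\sum_i\langle\nu_i,e\rangle^2\geq\theta^2|e^\perp|^2,\qquad e^\perp=e-\langle e,\xi\rangle\xi.
\end{equation}

We call $\xi_0\in SM$ a \emph{singular direction} if there is a sequence of frames, at points $x\in\CC$ that may vary, along which
\begin{equation}
\label{eq:singular}
\xi\to\xi_0\qquad\text{and}\qquad\frac1{\theta^2}\sum_{i=1}^{n-1}h_1(x,\nu_i)\to0.
\end{equation}
By~\eqref{eq:comparable}, any $h_\lambda$ may be used here in place of $h_1$. The singular directions form a closed set, symmetric under $\xi\mapsto-\xi$. Their base points lie in $\partial\CC$, since $h_1$ has a positive lower bound near any interior point.

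\begin{prop}
\label{prop:local}
If $\xi_0$ is a singular direction at a point $p\notin Q$, then $\phi_t\xi_0$ is a singular direction for all sufficiently small $|t|$.
\end{prop}

The proof is a three-point maximum principle, in the spirit of Korevaar~\cite{Korevaar}. It uses a weight that is positive only in a thin flow box, as in proofs of the propagation of singularities for linear equations~\cite{Hormander}.

\begin{proof}
Let $\Omega$ be a closed ball about $p$ disjoint from $Q$, and take $h=h_\lambda$ and $\Lambda$ from Lemma~\ref{lem:concave}. Along a geodesic $\gamma$ in $\CC\cap\Omega$ with $\dot\gamma(0)=e$, we move a frame by
\begin{equation}
\label{eq:move}
\nu_i(s)=\frac{S_s\nu_i}{|S_s\nu_i|},\qquad
\xi(s)=\frac{S_s^{-1}\xi}{|S_s^{-1}\xi|}.
\end{equation}
The result is a frame at $\gamma(s)$, because $S_s$ is symmetric. Its smallest singular value $\theta(s)$ is even in $s$ and is at least $\theta/(\|S_s\|\,\|S_s^{-1}\|)$. After increasing $\Lambda$, we therefore have, for small $s$,
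\begin{equation}
\label{eq:theta}
\theta(s)^{-2}\leq(1+\Lambda s^2)\,\theta^{-2}.
\end{equation}

Choose coordinates $(t,w)\in\RR\times\RR^{2n-2}$ on $SM$, centered at $\xi_0$, in which the geodesic vector field is $\partial_t$. Take $a_0>0$ with $56\Lambda a_0^2<1$, so small that the box $\{|t|\leq a_0,\ |w|\leq a_0\}$ lies in the chart and projects into $\Int\Omega$. We show that $\phi_a\xi_0$ is singular for every $0<a\leq a_0$. Negative times then follow by considering $-\xi_0$.

Suppose that $\phi_a\xi_0$ is not singular. Then there are $b\in(0,a_0]$ and $\delta_0>0$ such that
\begin{equation}
\label{eq:face}
\sum_ih(x,\nu_i)\geq\delta_0\theta^2
\qquad\text{for every frame with }\xi\in\{t=a,\ |w|\leq b\}.
\end{equation}

\emph{The weight.} Let $U=\{|t|\leq a,\ |w|\leq b\}$ and
\[
G(t,w)=(t+2a)^2-2a^2-\frac{8a^2}{b^2}|w|^2.
\]
Then $G(\xi_0)=2a^2$ and $G\leq7a^2$ on $U$. Moreover, $G<0$ on the faces $t=-a$ and $|w|=b$ of $U$.

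For $\xi\in U$ and a unit vector $e$ at the same point, define $\xi(s)$ by~\eqref{eq:move} along the geodesic with initial velocity $e$, and set
\[
G''(\xi,e)=\frac{d^2}{ds^2}\Big|_{s=0}G(\xi(s)).
\]
This is a continuous function on a compact set. If $e=\pm\xi$, then $\xi(s)=\phi_{\pm s}\xi$, so $G''(\xi,e)=2$. Hence there are $\kappa,B>0$ such that
\begin{equation}
\label{eq:weight}
G''(\xi,e)\geq1\quad\text{if }|e^\perp|\leq\kappa,
\qquad G''(\xi,e)\geq-B\quad\text{for all }e.
\end{equation}
Fix $\delta>0$ with
\begin{equation}
\label{eq:delta}
\delta<\delta_0,\qquad\Lambda\sqrt\delta\leq\frac{\kappa}{2\sqrt n},\qquad
\frac{\kappa^2}{16n\delta^2}\geq1+B.
\end{equation}

\emph{The auxiliary function.} Let $\epsilon>0$. On the set of frames with $\xi\in U$, define the continuous function
\[
F=\sum_{i=1}^{n-1}\ln(1+q_i)-G(\xi),\qquad
q_i=\frac{h(x,\nu_i)+\epsilon}{\delta\theta^2}.
\]
We will prove that $F\geq0$. At a frame where $F\leq0$,
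\begin{equation}
\label{eq:q-small}
\sum_iq_i\leq\prod_i(1+q_i)-1\leq\exp(7a^2)-1\leq14a^2<1.
\end{equation}
In particular $\theta^2\geq\epsilon/\delta$ there, so the set $\{F\leq0\}$ is compact. On this set, $\xi$ lies in the interior of $U$. Indeed, $G<0$ on the faces $t=-a$ and $|w|=b$, while on the face $t=a$ we have $\sum_iq_i\geq\delta_0/\delta>1$ by~\eqref{eq:face}.

Let $Z$ be the set of points of $\CC$ that carry a frame with $F<0$. Then $Z$ is disjoint from $Q$. It is also relatively open in $\CC$, since such a frame can be parallel transported to nearby points of $\CC$.

\emph{No negative minimum along a geodesic.} We claim that a geodesic segment $\gamma$ in $\CC$ with endpoints outside $Z$ does not meet $Z$. Otherwise $F$ attains a negative minimum among the frames along $\gamma$, and it does so at an inner point of $\gamma$. Parametrize $\gamma$ by arc length so that this point is $x=\gamma(0)$, and put $e=\dot\gamma(0)$. Move the minimizing frame by~\eqref{eq:move}. Write $F(s)$ and $q_i(s)$ for the resulting values, and $q_i=q_i(0)$.

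By~\eqref{eq:second} and~\eqref{eq:theta},
\[
\bar q_i:=\frac{q_i(\ell)+q_i(-\ell)}2\leq(1+2\Lambda\ell^2)q_i+o(\ell^2).
\]
Since $\theta(\ell)=\theta(-\ell)\to\theta$, inequality~\eqref{eq:first} gives
\[
\hat q_i:=\frac{|q_i(\ell)-q_i(-\ell)|}2\geq m_i\ell+o(\ell),\qquad
m_i=\frac{\max\bigl\{0,\ |\langle\nu_i,e\rangle|-\Lambda\sqrt{h(x,\nu_i)}\bigr\}}{\delta\theta^2}.
\]
We have $\bar q_i\leq1$ for small $\ell$ by~\eqref{eq:q-small}. Hence
\[
\begin{aligned}
\ln(1+q_i(\ell))+\ln(1+q_i(-\ell))
&=\ln\bigl((1+\bar q_i)^2-\hat q_i^{\,2}\bigr)
\leq2\ln(1+\bar q_i)-\tfrac14\hat q_i^{\,2}\\
&\leq2\ln(1+q_i)+\bigl(4\Lambda q_i-\tfrac14m_i^2\bigr)\ell^2+o(\ell^2).
\end{aligned}
\]
Minimality gives $F(\ell)+F(-\ell)-2F(0)\geq0$. Divide by $\ell^2$, let $\ell\downarrow0$, and use~\eqref{eq:q-small} to obtain
\begin{equation}
\label{eq:contradiction}
G''(\xi,e)+\frac14\sum_im_i^2\leq4\Lambda\sum_iq_i\leq56\Lambda a^2<1.
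\end{equation}

\emph{Case 1: $|e^\perp|\leq\kappa$.} Here $G''(\xi,e)\geq1$ by~\eqref{eq:weight}, contrary to~\eqref{eq:contradiction}.

\emph{Case 2: $|e^\perp|>\kappa$.} By~\eqref{eq:angle}, some index $i$ satisfies $|\langle\nu_i,e\rangle|\geq\kappa\theta/\sqrt n$. Also $h(x,\nu_i)\leq\delta\theta^2$, because $q_i<1$. Using~\eqref{eq:delta} and $\theta\leq1$, we get
\[
m_i\geq\frac{\kappa/\sqrt n-\Lambda\sqrt\delta}{\delta\theta}\geq\frac{\kappa}{2\sqrt n\,\delta},
\qquad\text{so}\qquad \tfrac14m_i^2\geq1+B.
\]
Since $G''(\xi,e)\geq-B$, this again contradicts~\eqref{eq:contradiction}. The claim is proved.

\emph{Minimality of the hull.} By the claim, $(\conv Q)\setminus Z$ contains all minimizing geodesics between its points. It also contains $Q$, so it equals $\conv Q$. As $Z$ is open in $\CC$ and $\conv Q$ is dense in $\CC$, the set $Z$ is empty. Thus $F\geq0$.

The number $\delta$ does not depend on $\epsilon$. Letting $\epsilon\downarrow0$ and using $\ln(1+q)\leq q$, we conclude that
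\[
\frac1{\theta^2}\sum_ih(x,\nu_i)\geq\delta\,G(\xi)
\qquad\text{for every frame with }\xi\in U.
\]
The right-hand side tends to $2\delta a^2>0$ as $\xi\to\xi_0$. This contradicts~\eqref{eq:singular}, so $\phi_a\xi_0$ is singular.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{proof}
We first show that \emph{every point $p\in\CC\setminus Q$ carrying a singular direction lies on a ruling}. Let $\gamma:\RR\to M$ be the geodesic whose initial velocity is this direction. Let $(\alpha,\beta)$ be the component of $0$ in the open set $\{t:\gamma(t)\notin Q\}$. The set of $t\in(\alpha,\beta)$ for which $\dot\gamma(t)$ is singular contains $0$ and is relatively closed. It is open by Proposition~\ref{prop:local}, so it is the whole interval. Thus $\gamma((\alpha,\beta))\subset\partial\CC\setminus Q$. Each finite end is mapped to $Q$, so $\gamma|_{(\alpha,\beta)}$ is a ruling.

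Now let $p\in\CC\setminus Q$ have rank at most one. The outer normals at $p$ span the orthogonal complement of $K_p\cap(-K_p)$, which has dimension at least $n-1$. Choose linearly independent unit outer normals $\nu_1,\ldots,\nu_{n-1}$ and a unit vector $\xi$ orthogonal to them. All defects $h_1(p,\nu_i)$ vanish, so $\xi$ is singular. Hence $p$ lies on a ruling.

Finally, assume~\eqref{eq:small}. Every segment of a ruling is then minimizing, so the ruling has length at most the diameter of $\CC$. Both of its ends are finite, and its closure is a minimizing geodesic with endpoints in $Q$. The points of $Q$ itself lie on constant geodesics.
\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}

\begin{proof}
Take $h=h_\lambda$ and $r$ from Lemma~\ref{lem:concave} and its proof, for a closed ball $\Omega$ about $p$. By Section~\ref{sec:main}, there is no singular direction at $p$. Since the unit sphere of $T_pM$ is compact, there are a neighborhood $V$ of $p$ and $\delta>0$ such that
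\begin{equation}
\label{eq:coercive}
\sum_{i=1}^{n-1}h(x,\nu_i)\geq\delta\theta^2
\qquad\text{for every frame at every }x\in\CC\cap V.
\end{equation}
We shrink $V$ when necessary. The positive constants $c_1,c_2,\ldots$ below do not depend on the points chosen in $V$.

By~\cite[Theorem~1.6]{CG}, a connected closed locally convex set is a manifold with boundary. Hence $\CC$ is the closure of its interior. Choose a small ball contained in $\CC$, with center $o$ satisfying $\dist(o,p)<r/2$. There is $c_1>0$ such that, for every $x\in\CC\cap V$, the set $D_x$ contains the ball of radius $c_1$ about $\log_xo$. Therefore every unit outer normal $\nu$ at $x$ satisfies
\begin{equation}
\label{eq:acute}
\langle\nu,\log_xo\rangle\leq-c_1.
\end{equation}
Since $D_x$ is star-shaped, it also follows that, in normal coordinates at $p$, there is a fixed truncated open cone $\Gamma$ with $x+\Gamma\subset\CC$ for all $x\in\CC\cap V$. Thus $\partial\CC$ is a Lipschitz graph near $p$.

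\emph{Dimension three.} Let $x,x'\in\partial\CC\cap V$, possibly equal, and put $y=\log_xx'$. Choose any unit outer normals $\nu$ at $x$ and $\nu'$ at $x'$. We regard $\nu'$ as a vector at $x$ by parallel transport along the short geodesic. This geodesic lies in $\CC$, so $\langle\nu,y\rangle\leq0\leq\langle\nu',y\rangle$. Consequently,
\begin{equation}
\label{eq:monotone}
|\langle\nu,y\rangle|+|\langle\nu',y\rangle|\leq|\nu-\nu'|\,|y|.
\end{equation}
Let $v$ be a maximizer for $h(x,\nu')$. Then $\langle\nu',\log_{x'}(\exp_xv)\rangle\leq0$, since $\nu'$ is an outer normal at $x'$. By~\eqref{eq:log} and~\eqref{eq:monotone},
\begin{equation}
\label{eq:upper}
h(x,\nu')\leq\langle\nu',y\rangle+c_2|y||v|-\lambda|v|^2
\leq|\nu-\nu'|\,|y|+c_3|y|^2.
\end{equation}

If $V$ is small, then~\eqref{eq:acute} keeps $|\nu+\nu'|$ bounded away from zero. Suppose $\nu\neq\nu'$. Together with a unit vector orthogonal to both, they form a frame at $x$ with
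\[
\theta=\tfrac1{\sqrt2}\min\{|\nu-\nu'|,|\nu+\nu'|\}\geq c_4|\nu-\nu'|.
\]
Since $h(x,\nu)=0$, inequalities~\eqref{eq:coercive} and~\eqref{eq:upper} give
\[
\delta c_4^2|\nu-\nu'|^2\leq|\nu-\nu'|\,|y|+c_3|y|^2,
\qquad\text{hence}\qquad|\nu-\nu'|\leq c_5\dist(x,x').
\]
Thus the unit outer normal is unique and Lipschitz on $\partial\CC\cap V$. By~\eqref{eq:monotone}, we also have $|\langle\nu,\log_xx'\rangle|\leq c_5\dist(x,x')^2$, so the graph $\partial\CC$ is differentiable at $x$ with tangent plane $\nu^\perp$. A Lipschitz graph whose tangent plane exists everywhere and is Lipschitz in the point is of class $C^{1,1}$.

\emph{The second principal curvature.} Let $n\geq3$, and let $\partial\CC$ be twice differentiable at $x\in V$. Denote the unit outer normal by $\nu$, the principal curvatures by $0\leq k_1\leq\cdots\leq k_{n-1}$, and the corresponding orthonormal principal directions by $e_1,\ldots,e_{n-1}$. We may assume $k_2>0$. For $v\in D_x$ tending to zero,
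\begin{equation}
\label{eq:taylor}
\langle\nu,v\rangle\leq-\frac12\sum_jk_j\langle v,e_j\rangle^2+o(|v|^2).
\end{equation}
For small $\tau>0$, consider the frame
\[
\xi=e_1,\qquad\nu_1=\nu,\qquad\nu_i=\cos\tau\,\nu+\sin\tau\,e_i\quad(2\leq i\leq n-1).
\]
Its matrix in the basis $\nu,e_2,\ldots,e_{n-1}$ is triangular, and the entries of the inverse have absolute value at most $1/\sin\tau$. Hence $\theta\geq(\sin\tau)/n$.

As $\tau\downarrow0$, we have $h(x,\nu_i)\to h(x,\nu)=0$. By~\eqref{eq:maximizer}, the maximizers $v$ for $h(x,\nu_i)$ tend to zero. For small $\tau$, the term $-\lambda|v|^2$ therefore absorbs the remainder in~\eqref{eq:taylor}, and for $i\geq2$ we obtain
\[
h(x,\nu_i)\leq\sin\tau\,\langle v,e_i\rangle-\tfrac12k_i\cos\tau\,\langle v,e_i\rangle^2
\leq\frac{\sin^2\tau}{2k_2\cos\tau}.
\]
Substituting in~\eqref{eq:coercive} and letting $\tau\downarrow0$ gives $k_2\leq n^2(n-2)/(2\delta)$.
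\end{proof}

\end{document}
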